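\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Counting Unions with a Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few unions can $\binom{t}{k}$ distinct $k$-sets have? Ran\dj elovi\'c showed that, once $t$ is large enough in terms of $k$, the $k$-subsets of a $t$-set have the fewest. We give a short, self-contained proof, which uses only a random order of the ground set and convexity. It works for every $t\ge k$, and so confirms a conjecture of Roberts for all families of size $\binom{t}{k}$. For these sizes it also gives the weighted conjecture of Leck, Roberts and Simpson, and the uniqueness of the extremal family.
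\end{abstract}

\section{Introduction}

For a finite family $\cA$ of $k$-sets, let
$$\gen{\cA}=\{A_1\cup\dots\cup A_s : s\ge 1,\ A_1,\dots,A_s\in\cA\}$$
be the union-closed family that it generates. Write $[t]=\{1,\dots,t\}$, and let $X^{(k)}$ and $X^{(\ge k)}$ consist of the subsets of $X$ of size exactly $k$ and at least $k$ respectively. The family $[t]^{(k)}$ generates $[t]^{(\ge k)}$, and we will show that no family of as many $k$-sets generates less.

\begin{thm}\label{main}
Let $t\ge k\ge 1$ be integers, and let $\cA$ consist of $\binom{t}{k}$ distinct $k$-sets. Then $|\gen{\cA}|\ge|[t]^{(\ge k)}|$.
\end{thm}

This is a case of a conjecture of Roberts \cite{roberts}, whose general form we recall in Section~3. Leck, Roberts and Simpson \cite{lrs} settled that conjecture for $k=2$. The main theorem of Ran\dj elovi\'c \cite{rand} is Theorem~\ref{main} for $t$ sufficiently large in terms of $k$; the statement for all $t$ is left there as a conjecture. His proof bounds the size of the ground set, deletes points of low degree, applies the Kruskal--Katona theorem to see that most subsets of what remains are unions, and then restores the deleted points. A second, finer pass of the same kind brings the ground set down to exactly $t$ points. Jafari \cite{jafari} has since used this strategy, among others, to count the unions above a given size. We know of no earlier proof of Theorem~\ref{main} for all $t$ and $k$.

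The proof below needs no control of the ground set or the degrees, no shadows and no asymptotic estimates. It starts from an idea of Frankl and Pach \cite{fp}: attach to each member of $\cA$ a minimal set that avoids it and meets all the others, and apply the set-pairs inequality of Bollob\'as \cite{bol}. We also borrow the well-known permutation proof of that inequality (see Katona \cite{katona}), which has its roots in Lubell's proof \cite{lubell} of Sperner's theorem. What we add is the observation that the same permutation argument, applied to all subsets of these minimal sets, counts distinct unions.

\section{Proofs of Results}

Here is the idea. One way to count $[t]^{(\ge k)}$ is to split each of its members into the set $A$ of its first $k$ points and the set $J$ of the rest. We imitate this for a general family. Each $A\in\cA$ gets a set $B_A$, which plays the part of $[t]\setminus A$, and each $J\subseteq B_A$ gives a union. However we order the ground set, the pairs $(A,J)$ in which $A$ comes before $J$ give different unions. It then remains to count these pairs for a random order.

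Throughout, $\cA$ is a family of $n=\binom{t}{k}$ distinct $k$-sets and $G$ is their union. If $A\in\cA$ then $G\setminus A$ meets every other member of $\cA$, as no other member is contained in $A$. Fix an inclusion-minimal set $B_A\subseteq G\setminus A$ that meets every member of $\cA$ other than $A$, and put $b_A=|B_A|$.

Our first lemma supplies the unions.

\begin{lem}\label{cube}
For every $A\in\cA$ and $J\subseteq B_A$ there is a set $U(A,J)\in\gen{\cA}$ with $A\subseteq U(A,J)$ and $U(A,J)\cap B_A=J$.
\end{lem}

\begin{proof}
By the minimality of $B_A$, for each $x\in B_A$ there is some $C_x\in\cA$ with $C_x\cap B_A=\{x\}$. Take $U(A,J)=A\cup\bigcup_{x\in J}C_x$.
\end{proof}

Fix these sets $U(A,J)$. Given a linear order on $G$, call a pair $(A,J)$ with $A\in\cA$ and $J\subseteq B_A$ \emph{good} if every point of $A$ comes before every point of $J$. In particular $(A,\emptyset)$ is always good. Our second lemma says that good pairs never count a union twice.

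\begin{lem}\label{order}
For every linear order on $G$,
\begin{enumerate}
\item[(i)] at most one of the pairs $(A,B_A)$ is good;
\item[(ii)] different good pairs $(A,J)$ give different sets $U(A,J)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(A,J)$ and $(A',J')$ are good, then it cannot happen that $A'$ meets $J$ and $A$ meets $J'$. Indeed, the first would give $\max A<\max A'$ and the second $\max A'<\max A$. This proves (i), since if $A\ne A'$ then $A'$ meets $B_A$ and $A$ meets $B_{A'}$.

For (ii), suppose that good pairs $(A,J)$ and $(A',J')$ give the same set $U$. If $A\ne A'$, then $A'$ lies in $U$ and meets $B_A$, so it meets $U\cap B_A=J$. By symmetry $A$ meets $J'$, which we have just ruled out. Hence $A=A'$, and then $J=U\cap B_A=J'$.
\end{proof}

The theorem now follows by averaging.

\begin{proof}[Proof of Theorem~\ref{main}]
Order $G$ uniformly at random. A pair $(A,J)$ with $|J|=j$ is good exactly when $A$ consists of the first $k$ points of $A\cup J$, which has probability
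$$p(j)=\binom{k+j}{k}^{-1}=\frac{k!}{(j+1)(j+2)\cdots(j+k)}.$$
So Lemma~\ref{order}(i) gives Bollob\'as's inequality
\begin{equation}\label{bollobas}
\sum_{A\in\cA}p(b_A)\le 1.
\end{equation}
As a function on $[0,\infty)$, $p$ is strictly decreasing, and it is convex because $\log p$ is convex. If $b$ is the average of the numbers $b_A$, then by Jensen's inequality
\begin{equation}\label{jensen}
p(b)\le\frac1n\sum_{A\in\cA}p(b_A)\le\frac1n=p(t-k),
\end{equation}
and therefore $b\ge t-k$.

Now fix an integer $j\ge0$. By Pascal's rule the sequence $\binom0j,\binom1j,\binom2j,\dots$ has non-negative, non-decreasing differences, so its piecewise linear extension is non-decreasing and convex. Since $b\ge t-k$, Jensen's inequality shows that the average of $\binom{b_A}{j}$ is at least $\binom{t-k}{j}$. Hence the expected number of good pairs with $|J|=j$ is
\begin{equation}\label{layer}
p(j)\sum_{A\in\cA}\binom{b_A}{j}\ \ge\ \binom{k+j}{k}^{-1}\binom{t}{k}\binom{t-k}{j}\ =\ \binom{t}{k+j}.
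\end{equation}
By Lemma~\ref{order}(ii) there are never more than $|\gen{\cA}|$ good pairs. Summing \eqref{layer} over $j$, we conclude that
\[
|\gen{\cA}|\ge\sum_{j\ge0}\binom{t}{k+j}=|[t]^{(\ge k)}|.\qedhere
\]
\end{proof}

\section{Related results}

Leck, Roberts and Simpson \cite{lrs} proposed a weighted form of Roberts's conjecture, in which a set of size $i$ has weight $w_i$, where $0\le w_0\le w_1\le\cdots$. This is equivalent to a bound, for each $r$, on the number of unions of size at least $r$. For $\binom{t-1}{k}<|\cA|\le\binom{t}{k}$ and $r\ge k$, Jafari \cite{jafari} proved the conjectured bound in several ranges: for example when $r=t-1$, and when $k\ge3$ and $\frac52k^2(t-r)<r\le t-2$. When $|\cA|=\binom tk$, our proof gives it for all weights.

\begin{prop}
Let $\cA$ be as in Theorem~\ref{main}, and let $0\le w_0\le w_1\le\cdots$. Then
$$\sum_{U\in\gen{\cA}}w_{|U|}\ge\sum_{i=k}^{t}\binom{t}{i}w_i.$$
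\end{prop}

\begin{proof}
The set $U(A,J)$ contains $A\cup J$, so its weight is at least $w_{k+|J|}$. By Lemma~\ref{order}(ii), for every order the left-hand side is at least the sum of $w_{k+|J|}$ over the good pairs. Take expectations and apply \eqref{layer}.
\end{proof}

We can also identify the extremal families in Theorem~\ref{main}. This comes down to the known case of equality in Bollob\'as's inequality, for which we include a direct argument in our setting.

\begin{prop}
Equality holds in Theorem~\ref{main} if and only if $\cA=X^{(k)}$ for some $t$-set $X$.
\end{prop}

\begin{proof}
Such families clearly give equality. Conversely, equality in Theorem~\ref{main} forces equality in \eqref{layer} for $j=1$, that is, $b=t-k$. By \eqref{jensen} we then have equality in \eqref{bollobas}. So in every order on $G$ one of the pairs $(A,B_A)$ is good.

Take $A\in\cA$, $y\in A$ and $x\in B_A$, and choose an order that begins with the points of $A\setminus\{y\}$, followed by $x$ and then $y$. The pair $(A,B_A)$ is not good, so $(A',B_{A'})$ is good for some $A'\ne A$. As $A$ meets $B_{A'}$, all $k$ points of $A'$ come before $y$. Thus
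\begin{equation}\label{exchange}
(A\setminus\{y\})\cup\{x\}=A'\in\cA.
\end{equation}
On the other hand, any member of $\cA$ other than $A$ that contains $A\setminus\{y\}$ must have its remaining point in $B_A$. So, for each $y\in A$, the set $X_A=A\cup B_A$ is the union of all members of $\cA$ containing $A\setminus\{y\}$. In particular $X_A=X_{A'}$ whenever $A,A'\in\cA$ share $k-1$ points.

Now pick $A$ with $b_A\ge t-k$ and let $X=X_A$, so that $|X|\ge t$. The exchange \eqref{exchange} keeps us in $\cA$ and does not change $X$, so by repeating it we find that $X^{(k)}\subseteq\cA$. Since $|\cA|=\binom tk$, we must have $|X|=t$ and $\cA=X^{(k)}$.
\end{proof}

Finally we turn to families whose size is not of the form $\binom tk$. In the \emph{max-lex} order on $\mathbb{N}^{(k)}$, sets are compared first by their largest elements, and a tie between $A$ and $B$ is broken by putting first the one that contains $\min(A\triangle B)$. Each $[t]^{(k)}$ is an initial segment of this order, so Theorem~\ref{main} is a case of the following.

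\begin{conj}[Roberts \cite{roberts}]
Among all families $\cA$ of $k$-sets of a given size, the initial segment of max-lex has the smallest value of $|\gen{\cA}|$.
\end{conj}

Our averaging does not prove this, as it need not be tight between binomial coefficients. For instance, the initial segment $\{12,13,23,14\}$ generates $8$ sets, while its expected number of good pairs is only $41/6$. As far as we know, the conjecture for general sizes remains open when $k\ge3$.

\end{document}
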